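\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Parabolic superconductivity and no-sign problems]{Regularity of the free boundary in the parabolic superconductivity and no-sign obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ancient solutions of the parabolic superconductivity and no-sign obstacle problems with quadratic growth are shown to be polynomials, or else convex in space and non-increasing in time, for every convex uniformly elliptic operator and in every dimension. It follows that the free boundary is $C^{1,\alpha}$ in space-time under a thickness condition at one point and one scale.
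\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the free boundary problem
\begin{equation}\label{eq}
Hu:=F(D^2u)-u_t=\chi_\Omega\qquad\text{a.e. in }Q_1=B_1\times(-1,0]\subset\R^n\times\R,
\end{equation}
where $u$ is a strong solution, $F$ is convex and uniformly elliptic, and $\Omega$ is one of the sets
\begin{align}
\Omega&=\{\nabla u\ne0\},\label{sc}\\
\Omega&=\{u\ne0\}\cup\{\nabla u\ne0\}.\label{ns}
\end{align}
The free boundary $\Gamma$ is the boundary of $\Omega$ relative to $Q_1$. No sign is imposed on $u$ or $u_t$, and $F$ need not be differentiable. The choice \eqref{sc} gives the parabolic form of an equation from the mean-field theory of superconductivity \cite{CS,CSS,I}. Here $u$ is constant on patches, which may lie at different heights. The choice \eqref{ns} gives the no-sign obstacle problem of parabolic potential theory \cite{CPS}.

Bounds for $D^2u$ and $u_t$ are known \cite{FS2,IM}, and the regularity of $\Gamma$ hinges on the structure of the ancient solutions which arise as blow-up limits. For the Laplacian, the stationary problems were solved in \cite{CKS,CSS}. For the heat operator and \eqref{ns}, Caffarelli, Petrosyan and Shahgholian \cite{CPS} proved convexity of non-polynomial ancient solutions, and smoothness of $\Gamma$ when the complement of $\Omega$ is thick at one scale. These works rely on monotonicity formulas, which are not available for nonlinear $F$. The lack of a classification was singled out as the remaining obstruction in \cite{FS1}.

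The best result for nonlinear $F$ appears to be that of Figalli and Shahgholian \cite{FS2}, extended in \cite{IM}. In the case \eqref{ns}, it gives $\Gamma\in C^1$ if thickness holds uniformly at nearby free boundary points, at all small scales, and at both earlier and later times. The case \eqref{sc} is set aside in \cite{FS2} on account of the non-convex function $-2t-\frac12(x_1)_+^2$. This function has $\Delta u-u_t=2$ on its critical set, so it belongs to the wider class studied there but does not solve \eqref{eq}. The recent works \cite{AK,EKM} assume a sign for both $u$ and $u_t$.

One difficulty has no elliptic counterpart: a patch can be released at any moment and start to sink. Let $U=\frac12(|x_1|-1)_+^2$ and $0<s<1$, and set
\begin{equation}\label{ex}
u=U\quad\text{for }t\le-s,\qquad u=e^{(t+s)\Delta}U-(t+s)\quad\text{for }t>-s.
\end{equation}
This solves \eqref{eq}, \eqref{sc} with $F=\tr$. The patch fills $B_1$ until time $-s$, after which the critical set is the hyperplane $\{x_1=0\}$.

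The approach below has a parallel in Indrei's proof of non-transversal intersection in the plane \cite{I}. There, a blow-up limit $ax_1x_2+bx_2^2$ with $a\neq0$ at the fixed boundary leaves no room for patches, by a moving ball argument, and so forces the solution to be $C^{2,\alpha}$. The same dichotomy is established here in the interior and in space-time, for every polynomial which is non-convex or increasing in time. A sliding barrier, repeated at all scales, then excludes releases and patches at different heights.

The class $S_r(M)$, defined in \S\ref{pre}, contains the solutions of both problems in $Q_r$ with $|D^2u|+|u_t|\le M$. The subclass $P_r(M)$ corresponds to \eqref{ns}, and $r=\infty$ refers to $\R^n\times(-\infty,0]$. The origin is called \emph{regular in $Q_\rho$} if $u\ge u(0)$ in $Q_\rho$ and, after a rotation in $x$,
$$\{\nabla u\ne0\}\cap Q_\rho=\{u>u(0)\}\cap Q_\rho=\{x_n>g(x',t)\}\cap Q_\rho,$$
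with $g$ of class $C^{1,\alpha}$ in $(x',t)$ for some $\alpha>0$. Finally, $r\delta_r(u)$ denotes the least width of a slab containing $\{x\in B_r:(x,-r^2)\notin\Omega\}$.

\begin{thm}\label{t1}
If $u\in S_\infty(M)$, then either $u$ is a polynomial with $Hu=1$, or $u$ is convex in $x$ and non-increasing in $t$.
\end{thm}

\begin{thm}\label{t2}
Given $\sigma>0$, there are $r_0,c>0$, depending only on $\sigma,M,F$, with the following property. Suppose $u\in S_1(M)$ solves \eqref{eq}, \eqref{sc} and $0\in\Gamma$. If $B_{\sigma r}(y)\times(-\sigma^2r^2,0]$ is disjoint from $\Omega$ for some $r\le r_0$ and $y\in B_r$, then the origin is regular in $Q_{cr}$.
\end{thm}

\begin{thm}\label{t3}
Suppose $u\in P_1(M)$ and $0\in\Gamma$.\\
(i) Either the origin is regular in some $Q_\rho$, or all blow-up limits of $u$ at the origin are polynomials.\\
(ii) Given $\sigma>0$, there are $r_0,c>0$, depending only on $\sigma,M,F$, such that the origin is regular in $Q_{cr}$ whenever $\delta_r(u)\ge\sigma$ for some $r\le r_0$.
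\end{thm}

For \eqref{sc}, Theorems \ref{t1} and \ref{t2} appear to be new even for the heat operator. By \eqref{ex}, the cylinder in Theorem \ref{t2} has to reach the time $t=0$, and the condition in Theorem \ref{t3}(ii) does not suffice for \eqref{sc}.

\section{Preliminaries}\label{pre}

The hypotheses on $F$ are as follows.
\begin{itemize}
\item $F$ is convex and $F(0)=0$.
\item $\mathcal P^-(A-B)\le F(A)-F(B)\le\mathcal P^+(A-B)$ for symmetric matrices $A,B$, where $\mathcal P^\pm$ are the Pucci operators with constants $0<\lambda_0\le\lambda_1$.
\end{itemize}
Write $H^\pm v=\mathcal P^\pm(D^2v)-v_t$, $X=(x,t)$, $Q_r(X)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. Open sets are understood relative to the cylinder on which $u$ is defined. A \emph{polynomial} is a function $\frac12x\cdot Ax+b\cdot x+ct+d$. A \emph{critical point} is a zero of the spatial gradient $\nabla u$.

For $0<r\le\infty$, the class $S_r(M)$ consists of the functions on $Q_r$ such that

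\smallskip
\noindent 1. $|D^2u|+|u_t|\le M$;\\
2. $0\le Hu\le1$ a.e.;\\
3. $Hu=1$ a.e. in $\{\nabla u\ne0\}$.
\smallskip

\noindent Those with $Hu=\chi_{\{u\ne0\}}$ a.e. form $P_r(M)$. Since $\nabla u$, $D^2u$ and $u_t$ vanish a.e. on $\{u=0\}$, this last equation is equivalent to \eqref{eq}, \eqref{ns}. Likewise, for $u\in S_r(M)$,
\begin{equation}\label{crit}
D^2u=0\quad\text{and}\quad u_t=-Hu\le0\qquad\text{a.e. on }\{\nabla u=0\}.
\end{equation}
Both classes are invariant under the rescaling $u_r(x,t)=u(rx,r^2t)/r^2$. A blow-up limit is a locally uniform limit of $u_{r_k}$ with $r_k\to0$.

The following published results will be used.
\begin{itemize}
\item A bounded strong solution of \eqref{eq} satisfies $|D^2u|+|u_t|\le C(n,\lambda_0,\lambda_1,\|u\|_\infty)$ in $Q_{1/2}$ \cite[Theorem 1.1]{FS2}. Hence condition 1 is no restriction locally, nor for ancient solutions with $|u|\le C(1+|x|^2+|t|)$.
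\item For functions with locally bounded $D^2v$ and $v_t$, a uniformly parabolic inequality with constant right-hand side holds a.e. if and only if it holds in the viscosity sense \cite{CrKS}.
\item Viscosity solutions of $H^-v\le0\le H^+v$ satisfy interior H\"older estimates and, if non-negative, the Harnack inequality. If $v\ge0$ and $H^-v\le0$ in $E\times(t_1,t_2]$, with $E$ open and connected, and $v$ vanishes at a point of $E\times\{t_2\}$, then $v\equiv0$ (the strong maximum principle) \cite{W}.
\item Viscosity solutions of $Hv=\text{const}$ satisfy interior parabolic $C^{2,\alpha}$ estimates depending only on $n,\lambda_0,\lambda_1$ (Evans--Krylov) \cite{W}. In particular, if $u\in S_\infty(M)$ and $Hu=1$ a.e., then $u$ is a polynomial.
\end{itemize}

A locally bounded sequence $u_k\in S_{R_k}(M)$, $R_k\to\infty$, has a subsequence which converges locally uniformly, together with its gradients. By the stability of viscosity solutions, the limit lies in $S_\infty(M)$. It lies in $P_\infty(M)$ if $u_k\in P_{R_k}(M)$.

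Let $u\in S_r(M)$ and let $O$ be an open set in which $Hu=1$. For $X\in O$, choose a subgradient $A$ of $F$ at $D^2u(X)$ and put $\mathcal L=\tr(AD^2)-\partial_t$. Convexity of $F$ gives $\mathcal Lu\ge1$ and $\mathcal L(u(\cdot+Y)-u)\le0$ a.e. in $O$, for any $Y\in\R^{n+1}$ for which the translate is defined. Therefore
\begin{equation}\label{lin}
H^-(w-\beta u)\le-\beta\qquad\text{in }O,\quad\beta\ge0,
\end{equation}
whenever $w$ is a combination of differences $u(\cdot+Y)-u$ with non-negative coefficients. Since $u\in C^{2,\alpha}(O)$, passing to the limit gives \eqref{lin} in the viscosity sense for $w=\partial_Yu$, $Y\in\R^{n+1}$, and for $w=\partial_{ee}u$, $e\in\R^n$.

Throughout, $c_0=1/(4n\lambda_1+2)$.

\begin{prop}\label{bar}
Suppose $v\ge-c_0r^2$ is continuous in $\overline{Q_r(X_0)}$ and $H^-v\le-1$ in $\{v<0\}$. Then $v(X_0)\ge0$.
\end{prop}

\begin{proof}
The function $v+c_0(|x-x_0|^2+t_0-t)$ is non-negative on the parabolic boundary, and its image under $H^-$ is at most $-\frac12$ in $\{v<0\}$. Hence it has no negative minimum.
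\end{proof}

\section{Ancient solutions}

A polynomial $p$ with $Hp=1$ will be called a \emph{saddle} if $D^2p$ has a negative eigenvalue or $p_t>0$.

\begin{prop}\label{saddle}
Let $p$ be a saddle.\\
(i) There is $\epsilon_0>0$, depending only on $F$, $D^2p$ and $p_t$, such that if $u\in S_1(M)$ and $|u-p|\le\epsilon_0$ in $Q_1$, then $Hu=1$ in $Q_{1/2}$.\\
(ii) If $u\in S_\infty(M)$ and $u=p$ for $t\le t_0$, then $u\equiv p$.
\end{prop}

\begin{proof}
(i) Since $p$ is a saddle, there is a positive definite matrix $B$ such that $L=\tr(BD^2)-\partial_t$ satisfies $Lp=-2\kappa<0$. By \eqref{crit}, $Lu\ge0$ at a.e. point where $Hu<1$. Thus
\begin{equation}\label{two}
Hu-1\le0\le\max\{Hu-1,\ Lu\}\qquad\text{a.e.}
\end{equation}

\emph{Claim.} There are $\theta\in(0,\frac12)$ and $C_0,\epsilon_1>0$ such that the following holds. If $u\in S_1(M)$ and $q$ is a polynomial with $Hq=1$, $Lq\le-\kappa$ and $|u-q|\le\epsilon\le\epsilon_1$ in $Q_1$, then there is a polynomial $q'$ with
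$$Hq'=1,\qquad|D^2(q'-q)|+|(q'-q)_t|\le C_0\epsilon,\qquad|u-q'|\le\tfrac12\epsilon\theta^2\ \text{ in }Q_\theta.$$

The constants $\theta$ and $C_0$ will be fixed by the Evans--Krylov estimate. Suppose the claim fails for $u_k,q_k$ and $\epsilon_k\to0$. Set
$$w_k=\frac{u_k-q_k}{\epsilon_k},\qquad F_k(A)=\frac{F(D^2q_k+\epsilon_kA)-F(D^2q_k)}{\epsilon_k}.$$
The $F_k$ satisfy the same hypotheses as $F$, so a subsequence converges locally uniformly to such an operator $F_\infty$. By \eqref{two},
$$F_k(D^2w_k)-\partial_tw_k\le0\le\max\{F_k(D^2w_k)-\partial_tw_k,\ Lw_k-\kappa/\epsilon_k\}.$$
In particular $H^-w_k\le0\le H^+w_k$, once the ellipticity constants are enlarged to include the eigenvalues of $B$. Hence a subsequence converges locally uniformly in $Q_1$ to some $w$ with $|w|\le1$. For a fixed test function, the second entry of the maximum is negative when $k$ is large. Therefore $F_\infty(D^2w)=w_t$ in the viscosity sense.

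Let $\pi$ be the Taylor polynomial of $w$ at the origin. Then $|D^2\pi|+|\pi_t|\le C$, and $|w-\pi|\le C\theta^{2+\alpha}\le\theta^2/4$ in $Q_\theta$ for a universal $\theta$. Since $a_k=F_k(D^2\pi)-\pi_t\to0$, the polynomial $q'=q_k+\epsilon_k(\pi+a_kt)$ has the required properties for large $k$, with $C_0=C+1$. This contradiction proves the claim.

Fix $X\in Q_{1/2}$ and apply the claim successively in $Q_{r_j}(X)$, $r_j=\theta^j/2$, starting from $q_0=p$. This yields polynomials $q_j$ with $Hq_j=1$ and
$$|u-q_j|\le4\epsilon_02^{-j}r_j^2\qquad\text{in }Q_{r_j}(X).$$
The condition $Lq_j\le-\kappa$ persists if $\epsilon_0$ is small, because $\sum_j|L(q_{j+1}-q_j)|\le C\epsilon_0$. The $q_j$ converge to a polynomial $q_X$ with $Hq_X=1$ and $\sup_{Q_r(X)}|u-q_X|=o(r^2)$. Hence every smooth $\varphi$ which touches $u$ from above at $X$ has $H\varphi(X)\ge1$. So $Hu\ge1$ in $Q_{1/2}$, and (i) follows.

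(ii) Let $\delta=\min\{\frac14,\epsilon_0/(M+|p_t|)\}$ and $t_1=\min\{t_0+\delta,0\}$. Then $|u-p|\le\epsilon_0$ for $t\le t_1$. Applying (i) in $Q_1(x,t_1)$ for every $x$ shows that $Hu=1$ for $t\le t_1$. Thus $u$ is a polynomial for $t\le t_1$, necessarily $p$. Finitely many repetitions reach $t=0$.
\end{proof}

\begin{prop}\label{ext}
Let $u\in S_\infty(M)$, $Hu=1$ in $Q_1$, and $m>0$. Assume one of the following:\\
(i) $\partial_{ee}u\ge-m$ in $Q_\infty$ and $\partial_{ee}u(0)=-m$, for a unit vector $e$;\\
(ii) $u$ is convex in $x$, $u_t\le m$ in $Q_\infty$, and $u_t(0)=m$.\\
Then $u$ is a saddle.
\end{prop}

\begin{proof}
Let $O=\{\nabla u\ne0\}$. It suffices to show that the complement of $O$ has measure zero.

(i) By \eqref{lin} and the strong maximum principle, $\partial_{ee}u=-m$ in $Q_1$. For $h>0$ let
$$W_h(x,t)=u(x+he,t)+u(x-he,t)-2u(x,t)+mh^2\ge0.$$
Then $W_h(x,t)=0$ if and only if $\partial_{ee}u(\cdot,t)=-m$ along the segment $[x-he,x+he]$. Also $H^-W_h\le0$ in $O$ by \eqref{lin}. Hence
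\begin{equation}\label{prop}
W_h(X)=0,\ X\in O\quad\Longrightarrow\quad W_h=0\text{ in some }Q_\rho(X).
\end{equation}

Suppose $\partial_{ee}u=-m$ on an interval of a line $s\mapsto(x+se,t)$. Then this holds on the whole line. Indeed, let $s_0$ be a finite endpoint, say the right one, of a maximal such interval $I$. As $\partial_eu$ is strictly decreasing on $I$, there is an interior point $s_1$ of $I$ such that $[s_1,s_0)$ lies in $O$. Choose $h$ so small that $W_h=0$ at $s_1$. By \eqref{prop} and continuity, $W_h=0$ on $[s_1,s_0]$. Thus $I$ extends to $s_0+h$, a contradiction.

Let $G$ be the union of the lines in direction $e$ on which $\partial_{ee}u\equiv-m$. It is closed and contains the origin. Each line in $G$ meets $O$, so by \eqref{prop} and the previous paragraph every $X\in G$ has a cylinder $Q_\rho(X)\subset G$. Hence $G$ contains $\{0\}\times(-\infty,0]$ and, by connectedness, every time slice. So each line in direction $e$ carries at most one critical point.

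(ii) The function $m-u_t\ge0$ is a supersolution of $H^-$ in $O\cup Q_1$ by \eqref{lin}. Hence $u_t=m$ and $F(D^2u)=1+m$ in $Q_1$, and $B_1$ meets a component $D$ of $\{\nabla u(\cdot,0)\ne0\}$. By the strong maximum principle, $u_t=m$ on $D\times\{0\}$.

Take a closed ball $K\subset D$ and let $t_1$ be the infimum of the times $t$ such that $u_t=m$ on $K\times[t,0]$. If $t_1>-\infty$, then $\nabla u(\cdot,t_1)=\nabla u(\cdot,0)\ne0$ on $K$, and the strong maximum principle lowers $t_1$. Therefore $u(x,t)=u(x,0)+mt$ for all $x\in D$ and $t\le0$.

If $D=\R^n$, there are no critical points. Otherwise take $y\in\partial D$, so that $\nabla u(y,t)=0$ for all $t\le0$. By convexity, $u=u(y,0)+mt$ on the whole critical set. Thus $u_t=m>0$ a.e. on this set, which has measure zero by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume that $u$ is not a polynomial with $Hu=1$. Suppose $\operatorname{ess\,inf}\partial_{ee}u=-m<0$ for a unit vector $e$. By \eqref{crit}, there are non-critical points $X_k$ with $0>\partial_{ee}u(X_k)\to-m$. Let
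$$d_k=\sup\{r:Hu=1\text{ a.e. in }Q_r(X_k)\}>0.$$
If $d_k=\infty$, then $u$ is a saddle for $t\le t_k$, hence everywhere by Proposition \ref{saddle}(ii). So $d_k<\infty$, and $\overline{Q_{d_k}(X_k)}$ contains a critical point. The functions
$$u_k(x,t)=\frac{u(x_k+d_kx,\ t_k+d_k^2t)-u(X_k)}{d_k^2}$$
are therefore locally bounded in $Q_\infty$, and a subsequence converges to some $u_0\in S_\infty(M)$. Since $Hu_k=1$ in $Q_1$, the Evans--Krylov estimate gives $Hu_0=1$ in $Q_1$ and $\partial_{ee}u_0(0)=-m$. Moreover, $\partial_{ee}u_0\ge-m$ in $Q_\infty$.

By Proposition \ref{ext}(i), $u_0$ is a saddle. Proposition \ref{saddle}(i), rescaled to $Q_4$, shows that $Hu_k=1$ in $Q_2$ for large $k$. This contradicts the definition of $d_k$. Hence $u$ is convex in $x$.

If $\operatorname{ess\,sup}u_t=m>0$, then \eqref{crit} provides non-critical points with $0<u_t(X_k)\to m$. The same argument, with Proposition \ref{ext}(ii), gives a contradiction.
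\end{proof}

\section{Persistence of patches and regularity of the free boundary}

The first proposition spreads an upper bound from one point to a convex set on which $u$ is small. Here $E_\rho$ denotes the open $\rho$-neighborhood of $E$.

\begin{prop}\label{slide}
Let $E\subset\R^n$ be bounded and convex, $y\in E$, and $u\in S_R(M)$. Suppose that $\overline{E_\rho}\times[t_0-\rho^2,t_0]\subset Q_R$, that $u\le c_0\rho^2$ on this set, and that $u(y,t)\le0$ for $t\in[t_0-\rho^2,t_0]$. Then $u(\cdot,t_0)\le0$ in $E$.
\end{prop}

\begin{proof}
For small $\eta>0$ let
$$\phi=c_0\dist(x,E)^2+c_0(t_0-t)+\eta|x-y|^2.$$
Then $H^+\phi\le\frac12+2n\lambda_1\eta<1$ a.e., and $\nabla\phi\cdot(x-y)>0$ for $x\ne y$. Also $u\le\phi$ on the parabolic boundary and on $\{x=y\}$. At a positive maximum of $u-\phi$ one would have $\nabla u=\nabla\phi\ne0$. Then $Hu=1$ nearby, so $H^+(u-\phi)\ge1-H^+\phi>0$, which is impossible. Thus $u\le\phi$; now let $\eta\to0$.
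\end{proof}

\begin{prop}\label{mono}
Let $u\in P_1(M)$, $u\ge0$, $0\in\partial\{u>0\}$ and $\kappa\in(0,1)$. Suppose $\partial_eu\ge\kappa u$ in $Q_1$ for all unit vectors $e$ with $|e-e_n|\le\kappa$. Then the origin is regular in $Q_\rho$, with $\rho=\rho(\kappa,M,n,\lambda_0,\lambda_1)$.
\end{prop}

\begin{proof}
For $|\tau|\le\kappa c_0/(16M)$ and small $h>0$, set
$$v(x,t)=\frac{u(x+he_n,t+h\tau)-u(x,t)}{\kappa h}-u(x,t).$$
Then $v\ge-M|\tau|/\kappa\ge-c_0/16$. Since $u\ge0$, the set $\{v<0\}$ lies in $\{u>0\}$, where $H^-v\le-1$ by \eqref{lin}. Proposition \ref{bar} with $r=\frac14$ gives $v\ge0$ at the points of $Q_{1/2}$ where $v$ is defined. Letting $h\to0$ and using the hypothesis,
\begin{equation}\label{cone}
|\nabla u|+|u_t|\le N\partial_nu\qquad\text{a.e. in }Q_{1/2},
\end{equation}
with $N=N(\kappa,M,n,\lambda_1)$. Consequently $\{u>0\}=\{\nabla u\ne0\}=\{x_n>g(x',t)\}$ in a cylinder of controlled size, where $g$ is $N$-Lipschitz in $(x',t)$. Moreover, $u_t$ is continuous there and vanishes on $\{u=0\}$.

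Center at any point of the graph near the origin and rescale a small cylinder to $Q_1$. This does not increase $M$ or $N$. Let $w=\partial_Yu$, $Y\in\R^{n+1}$, and suppose $0\le w\le\partial_nu$ in $Q_1$. We claim that there are $d,\gamma>0$, depending only on $N,M,n,\lambda_0,\lambda_1$, such that
\begin{equation}\label{osc}
w\ge\gamma\,\partial_nu\ \text{ in }Q_{d/2}\qquad\text{or}\qquad w\le(1-\gamma)\,\partial_nu\ \text{ in }Q_{d/2}.
\end{equation}

Fix $d$ small in terms of $N$, and let $Z_0$ be the point of the graph with $x'=0$, $t=-2d^2$. Proposition \ref{bar}, applied to $-u$ at points of $\{u>0\}$ tending to $Z_0$, gives $\sup_{Q_d(Z_0)}u\ge c_0d^2$. Integrating in $x_n$ from the graph, one finds a point $Z\in Q_{1/2}$ at a time in $[-3d^2,-2d^2]$ with $\partial_nu(Z)\ge c_0d^2/2$. Its height above the graph is at least $c_0d^2/(2M)$. After replacing $w$ by $\partial_nu-w$ if necessary, $w(Z)\ge c_0d^2/4$.

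By \eqref{lin} for $\pm w$, the Harnack inequality applies to $w$ in $\{u>0\}$. Let $\eta=c_0d^2/(8M)$. The point $Z$ is joined to each point of $Q_d\cap\{x_n\ge g+\eta\}$ by the curve along which $x'$, $t$ and $x_n-g$ vary linearly. This curve has bounded speed, moves forward in time, and stays a fixed distance above the graph. Hence there is $\gamma\in(0,1)$ such that
$$w\ge2M\gamma\qquad\text{in }Q_d\cap\{x_n\ge g+\eta\}.$$
Now let $v=w/\gamma-\partial_nu-u$. In $Q_d$, both $u$ and $\partial_nu$ are at most $M(x_n-g)_+\le M$. So $v\ge0$ where $x_n\ge g+\eta$, and $v\ge-2M\eta=-c_0d^2/4$ elsewhere. Also $v=0$ on $\{u=0\}$, and $H^-v\le-1$ in $\{u>0\}$. Proposition \ref{bar} with $r=d/2$ gives $v\ge0$ in $Q_{d/2}$, which proves \eqref{osc}.

Starting from \eqref{cone} and iterating \eqref{osc}, one obtains the following for each coordinate vector $Y$ of $(x',t)$ and each point $X_0$ of the graph near the origin. For small $r$ there are numbers $a\le b$ with $b-a\le Cr^\alpha$ and
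$$a\,\partial_nu\le\partial_Yu\le b\,\partial_nu\qquad\text{in }Q_r(X_0).$$
Thus $u$ is monotone in the directions $Y-ae_n$ and $be_n-Y$, so $-b\le\partial_Yg\le-a$ a.e. on the corresponding part of the graph. The derivatives of $g$ are therefore H\"older continuous.
\end{proof}

The monotonicity required in Proposition \ref{mono} will come from convexity. Let $U\ge0$ be a convex $C^1$ function on $\R^n$ which vanishes on $B_\sigma(y)$, where $y=-|y|e_n$ and $|y|\le1$. Then
\begin{equation}\label{conv}
\partial_eU(x)\ge U(x)\qquad\text{if }\dist(x,[y,0])<\sigma/2,\ \ |e|=1,\ \ |e-e_n|\le\sigma/2.
\end{equation}
Indeed, $x-he\in B_\sigma(y)$ for some $h\in(0,1]$, and so $0\ge U(x)-h\,\partial_eU(x)$.

Let $0<\sigma\le\frac14$ and $0\le s\le\sigma^2/2$. A function $u\in S_R(M)$ with $\nabla u(0)=0$ is called \emph{$(\sigma,s)$-anchored} if
\begin{itemize}
\item for some $y\in\overline{B_1}$, $u\le0$ in $Q_\sigma(y,0)$, with equality exactly where $t\le-s$;
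\item in case $s>0$, also $u\in P_R(M)$ and $u(0)=0$.
\end{itemize}
So there is a patch at height zero, which is released at time $-s$ if $s>0$.

\begin{prop}\label{anchor}
There is $R_0=R_0(\sigma,M,F)$ such that if $R\ge R_0$ and $u\in S_R(M)$ is $(\sigma,s)$-anchored, then $s=0$ and $u(0)=0$.
\end{prop}

\begin{proof}
It suffices to prove that, for $R\ge R(\sigma)$, there is $\theta\in(0,\frac12]$ such that $u_\theta$ is $(\frac14,s/\theta^2)$-anchored. Indeed, with $R_0=\max\{R(\sigma),R(\frac14)\}$ this step can be repeated indefinitely. It produces $r_j\to0$ such that $s\le r_j^2/32$ and $u$ has a zero in $\overline{Q_{r_j}}$.

Suppose the assertion fails for $(\sigma,s_k)$-anchored functions $u_k\in S_{R_k}(M)$, $R_k\to\infty$. Along a subsequence, $y_k\to y$, $u_k\to u_0$, and the $s_k$ are either all zero or all positive. The limit vanishes on an open set, so by Theorem \ref{t1} it is convex in $x$ and non-increasing in $t$.

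If the $s_k$ are positive, then $u_0(0)=|\nabla u_0(0)|=0$. Hence $u_0\ge0$, and $u_0=0$ in $Q_\sigma(y,0)$. Since $Hu_k=1$ in $B_\sigma(y_k)\times(-s_k,0]$, it follows that $s_k\to0$. Thus, in both cases, $s_k\to0$ and $u_0=0$ in $Q_\sigma(y,0)$. By convexity, for $t>-\sigma^2$ the function $u_0$ is non-negative and its critical set is its zero set. In particular $u_0(0)=0$, and $Hu_0=\chi_{\{u_0>0\}}$ for $t>-\sigma^2$.

Next, there are $\theta\in(0,\sigma/2]$ and $z\in B_\theta$ such that
\begin{equation}\label{small}
u_0=0\qquad\text{in }B_{\theta/3}(z)\times[-2\theta^2,0].
\end{equation}
This is clear if $u_0$ vanishes near the origin. Otherwise $0\in\partial\{u_0>0\}$ and $|y|\ge\sigma$. After a rotation, \eqref{conv} shows that Proposition \ref{mono} applies to $(u_0)_{\sigma/2}$. So the free boundary of $u_0$ is a $C^1$ graph near the origin. If $\nu$ is its spatial unit normal at the origin, pointing into $\{u_0>0\}$, then \eqref{small} holds for small $\theta$ and $z=-\theta\nu/2$.

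Let $E$ be the convex hull of $B_{\sigma/2}(y)\cup B_{\theta/4}(z)$, and let $\rho=\theta/12$. The zero set of $u_0(\cdot,t)$ is convex, so $u_0=0$ on $\overline{E_\rho}\times[-2\theta^2,0]$. For large $k$, it follows that $u_k\le c_0\rho^2$ on this set, and $u_k(y,t)\le0$ for $-2\theta^2\le t\le0$. Proposition \ref{slide} gives
$$u_k\le0\qquad\text{in }E\times(-\theta^2,0].$$
Now $H^+u_k\ge0$, and $u_k(y,t)=0$ exactly for $t\le-s_k$. By the strong maximum principle, $u_k$ vanishes in $E\times(-\theta^2,0]$ exactly where $t\le-s_k$. Since $s_k\le\theta^2/32$ for large $k$, the function $(u_k)_\theta$ is $(\frac14,s_k/\theta^2)$-anchored, a contradiction.
\end{proof}

\begin{prop}\label{seq}
Let $u_k\in S_{R_k}(M)$, $R_k\to\infty$, be $(\sigma,0)$-anchored. Suppose that no $u_k$ vanishes identically near the origin. Then there is $\rho>0$ such that, along a subsequence, $u_k(0)=0$ and the origin is regular in $Q_\rho$ for $u_k$.
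\end{prop}

\begin{proof}
Let $D=B_2\times(-\sigma^2/2,0]$. If $X\in D$ is a critical point of $u_k$, then $(u_k(X+\cdot))_3$ is $(\sigma/6,0)$-anchored. By Proposition \ref{anchor}, for large $k$ the function $u_k$ vanishes at all of its critical points in $D$. Hence $u_k(0)=0$ and $Hu_k=\chi_{\{u_k\ne0\}}$ in $D$.

Pass to a subsequence with $u_k\to u_0$ and $y_k\to y$. Since $|y_k|\ge\sigma$, one may rotate so that $y=-|y|e_n\ne0$. By Theorem \ref{t1}, $u_0(\cdot,t)$ is convex, and for $t>-\sigma^2$ it is non-negative and satisfies \eqref{conv}.

Let $e$ be a unit vector with $|e-e_n|\le\sigma/2$, and put $v_k=\partial_eu_k-u_k$. For large $k$, uniformly in $e$, one has $v_k\ge-c_0\sigma^2/16$ at the points of $D$ with $\dist(x,[y,0])<\sigma/2$. The set $\{v_k<0\}\cap D$ contains no critical points, so $H^-v_k\le-1$ there by \eqref{lin}. Proposition \ref{bar} with $r=\sigma/4$ yields
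$$\partial_eu_k\ge u_k\qquad\text{for }\dist(x,[y,0])<\sigma/4,\quad t>-\sigma^2/4.$$
If $(x,t)\in Q_{\sigma/4}$ and $k$ is large, then $u_k(x+y,t)=0$. Integrating the inequality $\partial_nu_k\ge u_k$ from $x+y$ to $x$ gives $u_k(x,t)\ge0$. Consequently $0\in\partial\{u_k>0\}$, and Proposition \ref{mono} applies to $(u_k)_{\sigma/4}$ with $\kappa=\sigma/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
One may assume $\sigma\le\frac14$. If the theorem fails, there are solutions $u_k$ which satisfy the hypotheses with $r=r_k\le1/k$, and for which the origin is not regular in $Q_{r_k/k}$. On the cylinder in the hypothesis, $\nabla u_k=0$ and $Hu_k=0$, so $u_k$ is constant there. After this constant is subtracted, $(u_k)_{r_k}$ is $(\sigma,0)$-anchored. It does not vanish identically near the origin because $0\in\Gamma$. Proposition \ref{seq} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
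Both parts follow from one assertion. Let $v_k\in P_{R_k}(M)$, $R_k\to\infty$, have a free boundary point at the origin, and let $v_k\to v_0$, where $v_0$ is not a polynomial with $Hv_0=1$. Then, along a subsequence, the origin is regular for $v_k$ in a fixed cylinder.

Indeed, $v_0(0)=|\nabla v_0(0)|=0$, so Theorem \ref{t1} gives $v_0\ge0$. The set $\{v_0=0\}$ has positive measure, and its time slices are convex and increase with $t$. After a fixed rescaling it therefore contains a cylinder $Q_{2\mu}(y,0)$ with $|y|\le1$ and $0<\mu\le\frac14$. Proposition \ref{bar}, applied to $-v_k$, gives $v_k\le0$ in $Q_\mu(y,0)$ for large $k$. By the strong maximum principle there is $s_k\in[0,\mu^2]$ such that $v_k$ vanishes in this cylinder exactly where $t\le-s_k$. Since $Hv_k=1$ in $\{v_k<0\}$ and $v_0=0$ in the cylinder, $s_k\to0$. Hence $v_k$ is $(\mu,s_k)$-anchored for large $k$. Proposition \ref{anchor} gives $s_k=0$, and Proposition \ref{seq} proves the assertion.

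For (i), take $v_k=u_{r_k}$ converging to a blow-up limit which is not a polynomial.

If (ii) fails, there are $u_k\in P_1(M)$ and $r_k\le1/k$ such that $0\in\Gamma(u_k)$, $\delta_{r_k}(u_k)\ge\sigma$, and the origin is not regular in $Q_{r_k/k}$. Let $v_0$ be a subsequential limit of $v_k=(u_k)_{r_k}$. The set
$$\{x:v_0(x,-1)=|\nabla v_0(x,-1)|=0\}$$
is not contained in a hyperplane. The only polynomial with this property and $Hv_0=1$ is $-1-t$, which is excluded by $v_0(0)=0$. The assertion applies and gives a contradiction.
\end{proof}

\noindent\textbf{Acknowledgments.} The dichotomy behind Proposition \ref{saddle} resembles one in \cite{I}, and the idea of moving a barrier to rule out lower values behind a patch is suggested by that paper, where the moving ball technique is credited to J. Andersson. The iteration in Proposition \ref{saddle} follows the small perturbation method of \cite{Sa}. Rescaling at points where a derivative is nearly extremal, and the use of $\partial_eu-u$, are standard; see \cite{CPS,FS1,FS2}. Test functions with non-vanishing gradient go back to \cite{CS}. The proof of \eqref{osc} is a version of the usual boundary Harnack iteration; cf. \cite{DS}.

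\end{document}
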